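\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{thm-restate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ordiam}{\overrightarrow{\operatorname{diam}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds on the oriented diameter of $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to an additive constant, the largest oriented diameter of a $k$-connected graph of given order. For every $k\geq 3$ there is a constant $C_k$ such that every $n$-vertex $k$-connected graph has an orientation of diameter at most $\frac{n}{k-1}+C_k$, while for every $n>k$ some such graph has no orientation of diameter less than $\frac{n-1}{k-1}$. In particular, the bounds $\frac n2+O(1)$ and $\frac n3+O(1)$ known for planar triangulations of connectivity three and four hold for all graphs of these connectivities. If every edge lies in a cycle of bounded length, the bound improves to $\frac nk+o(n)$.
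\end{abstract}

\section{Introduction}\label{sec:introduction}

An orientation of a graph is \emph{strong} if each vertex can be reached from each other vertex along a directed path. Robbins~\cite{Robbins} proved that the graphs with a strong orientation are exactly the $2$-edge-connected ones. The \emph{oriented diameter} of such a graph $G$ is
\[
\ordiam(G):=\min\{\diam(D): D\text{ is a strong orientation of }G\}.
\]
It measures the longest trip that must be accepted when all links of a network become one-way. By Menger's theorem, an $n$-vertex $k$-connected graph has diameter at most $\frac{n+k-2}{k}$. This paper is about what remains of that bound after the edges are oriented.

Chv\'atal and Thomassen~\cite{CT} showed that the oriented diameter is at most quadratic in the diameter, and that it can be this large; see~\cite{ACFLLRWZ} for an asymptotically tight bound. In terms of the order $n$ and the minimum degree $\delta$, the bounds of Bau and Dankelmann~\cite{BD}, Surmacs~\cite{Surmacs}, and Cochran and Wang~\cite{CW} were followed by the theorem of Ai, Chen and Feng~\cite{ACF} that $\ordiam(G)\leq \frac{3n}{\delta+1}+O(1)$, which is sharp. For $k$-connected graphs this gives $\frac{3n}{k+1}+O(1)$, and we know of no better general bound.

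More is known for planar triangulations, which are $3$-connected. Mondal, Parthiban and Rajasingh~\cite{MPR} proved the upper bound $\frac n2+O(\sqrt n)$ and gave examples with oriented diameter at least $\frac n3$. Ge, Liu and Wang~\cite{GLW} obtained $\lceil \frac n2\rceil$ for all $2$-connected near triangulations, with seven exceptions. Liu~\cite{Liu} proved the bounds $\frac{2n}{5}+O(1)$, $\frac n3+O(1)$ and $\frac{10n}{31}+O(1)$ for $3$-, $4$- and $5$-connected planar triangulations, respectively, and conjectured that $\frac n3+O(1)$ holds for all of them. These arguments rely on the embedding and on the triangular faces.

Our main result solves the problem for all graphs and every connectivity.

\begin{theorem}\label{thm:main}
For every $k\geq 3$ there is a constant $C_k$ such that every $n$-vertex $k$-connected graph $G$ satisfies
\[
\ordiam(G)\leq \frac{n}{k-1}+C_k .
\]
For every $n>k$, there is an $n$-vertex $k$-connected graph $G$ with $\ordiam(G)\geq \frac{n-1}{k-1}$.
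\end{theorem}

Thus, in the worst case, orienting a graph costs exactly one unit of connectivity. For $k=2$ the corresponding statement is trivial, with cycles as extremal graphs. Theorem~\ref{thm:main} extends Liu's bound $\frac n3+O(1)$ from $4$-connected planar triangulations to all $4$-connected graphs, and it improves the coefficient $\frac{10}{31}$ to $\frac14$ for all $5$-connected graphs. For $k\in\{3,4\}$ it is sharp even among planar graphs (Remark~\ref{rem:planar}).

The unit of connectivity is lost only because of edges that lie in no short cycle.

\begin{restatable}{theorem}{shortcycles}\label{thm:short}
Let $k,g\geq 3$ be fixed. If $G$ is an $n$-vertex $k$-connected graph in which every edge lies in a cycle of length at most $g$, then $\ordiam(G)\leq \frac nk+o(n)$.
\end{restatable}

The $k$th power of a path shows that the coefficient $\frac1k$ is best possible. For planar triangulations, Theorem~\ref{thm:short} gives the bound conjectured by Liu with $o(n)$ in place of $O(1)$. We do not pursue the error term in this special case.

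We deduce Theorem~\ref{thm:main} from two results about the following structure. Let $e=xy$ be an edge of a $k$-connected graph $G$. A \emph{strip of length $N$} for $e$ is a partition $(X_0,X_1,\ldots,X_{N+1})$ of $V(G)$ such that $x\in X_0$, $y\in X_{N+1}$, and every edge other than $e$ has its ends in the same part or in consecutive parts. The sets $X_1,\ldots,X_N$ are its \emph{layers}. Each layer separates $x$ from $y$ in $G-e$, so it has at least $k-1$ vertices. The strip is \emph{tight} if
\[
|X_1|+\cdots+|X_N|\leq \Big(k-1+\frac1{100}\Big)N .
\]
The first result says that long tight strips are the only obstacle to a strictly better coefficient.

\begin{restatable}{theorem}{gain}\label{thm:gain}
For every $k\geq 3$ there is $\eta>0$ with the following property. For every $N$ there is $C$ such that every $n$-vertex $k$-connected graph $G$ with no tight strip of length $N$ satisfies
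\[
\ordiam(G)\leq \Big(\frac1{k-1}-\eta\Big)n+C .
\]
\end{restatable}

The second says that they can be removed at almost the right price.

\begin{restatable}{theorem}{reduction}\label{thm:reduction}
For every $k\geq 3$ and $\alpha>0$ there are $N$ and $C$ with the following property. For every $n$-vertex $k$-connected graph $G$ there is a $k$-connected graph $G_0$ on $n_0\leq n$ vertices, with no tight strip of length $N$, such that
\[
\ordiam(G)\leq \ordiam(G_0)+\frac{n-n_0}{k-1}+\alpha n_0+C .
\]
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta$ from Theorem~\ref{thm:gain}, apply Theorem~\ref{thm:reduction} with $\alpha=\eta$, and apply Theorem~\ref{thm:gain} to $G_0$. Adding the two inequalities gives the upper bound.

For the lower bound, let $H$ have vertices $v_1,\ldots,v_n$, with $v_iv_j$ an edge when $0<|i-j|\leq k-1$, and let $G:=H+v_1v_n$. A set of at most $k-1$ vertices disconnects $H$ only if it consists of $k-1$ consecutive vertices. It then leaves two components, and $v_1v_n$ joins them. Hence $G$ is $k$-connected. In any orientation, one of the two directed distances between $v_1$ and $v_n$ is at least $d_H(v_1,v_n)\geq \frac{n-1}{k-1}$.
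\end{proof}

Shortening extremal strips and then winning a strict gain is also the outline of the minimum degree proof of Ai, Chen and Feng~\cite{ACF}. Their gain comes from counting the neighbours of short paths, which can give no coefficient below $\frac3{k+1}$ from the degrees alone. We use cuts instead. In an orientation given by a nowhere-zero flow, a long shortest path forces many small edge cuts of the underlying graph. From these cuts we extract long thin pieces and turn them into two-way roads. When no more pieces can be extracted, the rest of the graph can be traversed at negligible cost, and a theorem of Nash-Williams orients the few edges that still matter.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:preliminaries} lists the known results that we use. Theorems~\ref{thm:gain} and~\ref{thm:short} are proved in Section~\ref{sec:gain}, and Theorem~\ref{thm:reduction} in Section~\ref{sec:reduction}.

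\medskip
We use the following conventions. Throughout, $k\geq 3$ is fixed, $\kappa:=k-1$, and $G$ is a finite simple $k$-connected graph. Auxiliary graphs may have parallel edges, and contraction keeps parallel edges and deletes loops. A single vertex counts as $2$-edge-connected. A vertex set is called connected or $2$-edge-connected if the subgraph it induces is. The \emph{$2$-edge-connected components} of a graph are the components left after deleting its bridges, and contracting them gives the \emph{bridge forest}. An \emph{$A$--$B$ path} has one end in $A$, the other in $B$, and no internal vertex in $A\cup B$. Edges whose direction is not specified are oriented arbitrarily.

\section{Preliminaries}\label{sec:preliminaries}

We need four classical orientation theorems.

\begin{theorem}[Boesch and Tindell~\cite{BT}]\label{thm:BT}
Let $H$ be a $2$-edge-connected multigraph in which some edges are directed. If no nonempty cut consists only of directed edges that all cross it in the same direction, then the remaining edges can be directed so that the orientation is strong.
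\end{theorem}

In particular, any one directed path or directed cycle in $H$ extends to a strong orientation, since it crosses each cut in alternating directions.

\begin{theorem}[Chv\'atal and Thomassen~\cite{CT}]\label{thm:CT}
A $2$-edge-connected multigraph of diameter $d$ has oriented diameter at most $2d^2+2d$.
\end{theorem}

\begin{theorem}[Seymour~\cite{Seymour}]\label{thm:flow}
Every $2$-edge-connected multigraph has a strong orientation in which, for every vertex set $S$, at most five times as many arcs enter $S$ as leave $S$.
\end{theorem}

Indeed, Seymour's $6$-flow theorem gives an orientation carrying a circulation with values in $\{1,\ldots,5\}$, and the flow into $S$ equals the flow out of $S$. This link between flows and balanced cuts is due to Jaeger~\cite{Jaeger}.

\begin{theorem}[Nash-Williams~\cite{NW}; see also~\cite{KS}]\label{thm:NW}
Let $H$ be a multigraph in which some pairwise edge-disjoint cycles have been oriented as directed cycles. The other edges can be oriented so that, whenever $H$ has $\lambda$ edge-disjoint paths between two vertices $a$ and $b$, there are $\lfloor \lambda/2\rfloor$ arc-disjoint directed paths from $a$ to $b$.
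\end{theorem}

This is a consequence of the pairing theorem in~\cite{NW}: one can add a perfect matching on the odd-degree vertices so that every Eulerian orientation of the new multigraph restricts to an orientation of $H$ with the stated property. The Eulerian orientation can be chosen to contain the given cycles.

We also use Hoeffding's inequality~\cite{Hoeffding}. If $Z_1,\ldots,Z_m$ are independent and $Z_i$ takes values in an interval of length $c_i$, then $\sum Z_i$ exceeds its mean by at least $t$ with probability at most $\exp(-2t^2/\sum c_i^2)$.

\begin{observation}\label{obs:mixed}
If deleting a vertex set $X$ and an edge set $E'$ disconnects $G$, then $|X|+|E'|\geq k$.
\end{observation}

This holds because, for $|X|<k$, the graph $G-X$ is $(k-|X|)$-connected and hence $(k-|X|)$-edge-connected.

\begin{lemma}\label{lem:helly}
Let $H'$ and $H''$ be edge-disjoint connected subgraphs of a graph $H$, and let $\mathcal P$ be a nonempty family of paths in $H$, each meeting both $H'$ and $H''$. Then some $2$-edge-connected component of $H$ meets every path in $\mathcal P$.
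\end{lemma}

\begin{proof}
The paths in $\mathcal P$ correspond to subtrees of one tree of the bridge forest. If two of these subtrees were disjoint, a bridge would separate the two paths, and this bridge would belong to both $H'$ and $H''$. So the subtrees intersect pairwise, and therefore they have a common node.
\end{proof}

\section{Graphs without long tight strips}\label{sec:gain}

A \emph{tube} in $G$ is a triple $T=(A,U,B)$ of disjoint nonempty vertex sets such that $A$ and $B$ are $2$-edge-connected and every neighbour of a vertex of $U$ lies in $A\cup U\cup B$. A \emph{passage} of $T$ is an $A$--$B$ path whose set of internal vertices is nonempty and contained in $U$. The \emph{width} $w(T)$ is the largest number of internally disjoint passages. By Menger's theorem, it is also the least size of a subset of $U$ meeting all passages. For $0<\eps<1$, we call $T$ an \emph{$\eps$-tube} if
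\[
w(T)\geq k/2,\qquad |A|+|B|\leq \eps|U|,
\]
and every passage has at least $1/\eps$ internal vertices. Two tubes are \emph{disjoint} if their sets $A\cup U\cup B$ are disjoint.

We first show that a long run of small distance classes contains a tube of comparable size.

\begin{lemma}\label{lem:tube}
For all $\sigma\geq 1$ and $0<\eps<1$ there is $\gamma>0$ such that the following holds for all sufficiently large $s$. Let $Q$ be a multigraph oriented as in Theorem~\ref{thm:flow}, and let $Q_i$ be the set of vertices at directed distance $i$ from a fixed root. Let $W$ be a union of $s$ consecutive nonempty sets $Q_i$, with $|W|\leq \sigma s$. Suppose that $W\subseteq V(G)$, that $Q[W]=G[W]$ as undirected graphs, and that each vertex of $W$ has the same degree in $Q$ as in $G$. Then $W$ contains an $\eps$-tube $(A,U,B)$ of $G$ with $|U|\geq\gamma s$.
\end{lemma}

\begin{proof}
Note that if all neighbours in $Q$ of a vertex of $W$ lie in $W$, then it has the same neighbours in $G$.

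Place $Q_i$ on \emph{level} $i$. Form an undirected graph $Q'$ by subdividing every edge of $Q$ once on each level strictly between its ends. Every edge of $Q'$ then joins equal or consecutive levels. The vertices of $Q$ are called \emph{real}. Let $P$ be a shortest directed path from the root to the last level of $W$. It has one real vertex on each level up to that one, and none of its edges is subdivided.

Call a level $i$ of $W$, other than the last, \emph{thin} if $|Q_i|+|Q_{i+1}|\leq 8\sigma$. At most $s/4$ levels violate this inequality, so at least $s/2+1$ levels are thin. Let $i$ be thin. All arcs leaving $Q_0\cup\cdots\cup Q_i$ go from $Q_i$ to $Q_{i+1}$, so there are at most $16\sigma^2$ of them. By the choice of the orientation, this cut has at most $96\sigma^2$ edges. Hence $Q'$ has at most $\Lambda:=\lceil 104\sigma^2\rceil$ vertices on level $i$.

Let $t_1<t_2<\cdots$ be the thin levels. A \emph{window} is a set of levels $I=\{t_a,t_a+1,\ldots,t_b-1\}$ with $a<b$. Its \emph{length} is $\ell(I):=b-a$, and $\vol(I)$ is the number of real vertices on its levels. Let $Q'[I]$ be the subgraph induced by these levels. A connected subgraph of $Q'$ \emph{crosses} $I$ if it meets both the first and the last level of $I$. Let $\mu(I)$ be the number of components of $Q'[I]$ that cross $I$. Then $1\leq\mu(I)\leq\Lambda$. If $J\subseteq I$ is a window, every crossing component of $Q'[I]$ contains a crossing component of $Q'[J]$, so $\mu(J)\geq\mu(I)$.

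Fix a multiple $r$ of $20$ with $r\geq 1600\sigma 20^{\Lambda}/\eps$. A window $I$ whose length is divisible by $r$ splits into $r$ windows of equal length, its \emph{children}. A child is \emph{light} if its volume is at most $20\vol(I)/r$. Fewer than $r/20$ children are not light. Start with a window whose length is a multiple of $r^\Lambda$ between $s/4$ and $s/2$, and move to a light child with larger $\mu$ as long as there is one. After at most $\Lambda-1$ moves we reach a window $I$ with
\[
\ell(I)\geq \frac{s}{4r^\Lambda},\qquad \vol(I)\leq 4\sigma 20^\Lambda\ell(I),
\]
all of whose light children $J$ satisfy $\mu(J)=\mu(I)$. Let $\Gamma$ be the component of $Q'[I]$ that meets $P$. Then:
\begin{itemize}
\item[$(*)$] for every light child $J$, the only crossing component of $Q'[J]$ contained in $\Gamma$ is the one that meets $P$.
\end{itemize}

Split $I$ into consecutive windows $I_1,\ldots,I_5$, each made of $r/5$ children. For $j=1,2,3$, the window $I_{2j-1}$ contains two consecutive light children; let $J_j$ be their union. By $(*)$ and Lemma~\ref{lem:helly}, applied to $\Gamma\cap Q'[J_j]$, there is a $2$-edge-connected subgraph $H_j$ of $\Gamma\cap Q'[J_j]$ that meets every path of $\Gamma$ crossing $J_j$. Since $H_j$ meets $P$, it is either one real vertex or a union of whole subdivided edges. So the set $A_j$ of its real vertices is $2$-edge-connected in $G$, and a path can enter $H_j$ only at a vertex of $A_j$. Also $|A_j|\leq 40\vol(I)/r$.

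For $j=1,2$, let $U_j$ be the set of real vertices in those components of $\Gamma-V(H_j)-V(H_{j+1})$ that meet the levels of $I_{2j}$. Such a component crosses neither $J_j$ nor $J_{j+1}$, so it avoids the first and last levels of $I$. Hence all its outside neighbours in $Q'$ lie in $A_j\cup A_{j+1}$. It follows that $T_j:=(A_j,U_j,A_{j+1})$ is a tube of $G$. The set $U_j$ contains the vertices of $P$ in $I_{2j}$, so
\[
|U_j|\geq \frac{\ell(I)}5\geq \frac{s}{20r^\Lambda},\qquad
|A_j|+|A_{j+1}|\leq \frac{80\vol(I)}{r}\leq \frac{\eps\,\ell(I)}{5}\leq \eps|U_j|.
\]
A path of $\Gamma$ from $H_j$ to $H_{j+1}$ crosses at least $3r/20\geq 1/\eps$ light children in $I_{2j}$. It has a real vertex in each of them, since otherwise part of a subdivided edge would be a crossing component that contradicts $(*)$. In particular, every passage of $T_j$ has at least $1/\eps$ internal vertices.

It remains to show that $T_1$ or $T_2$ has width at least $k/2$. Let $S_j\subseteq U_j$ be a set of $w(T_j)$ vertices meeting all passages of $T_j$. The component of $\Gamma-V(H_1)-V(H_3)$ containing $H_2$ also avoids the first and last levels of $I$. So every $A_2$--$(A_1\cup A_3)$ path of $G$, once subdivided, is a path of $\Gamma$. If it ends in $A_1$, then it crosses $I_2$ and has real internal vertices, all of which lie in $U_1$. It is thus a passage of $T_1$ and meets $S_1$. If it ends in $A_3$, then likewise it meets $S_2$. Therefore $S_1\cup S_2$ separates $G$, and $w(T_1)+w(T_2)\geq k$.
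\end{proof}

Given pairwise disjoint tubes $T_i=(A_i,U_i,B_i)$, $1\leq i\leq m$, their \emph{remainder} is the multigraph $F$ obtained from $G$ by deleting every $U_i$ and contracting every $A_i$ and every $B_i$ to a single vertex. The next lemma says that the tubes can be chosen so that distances inside the remainder are negligible.

\begin{lemma}\label{lem:decomposition}
Fix $0<\eps<1$, and let $n=|V(G)|$ be sufficiently large. Then $G$ has $m=O(\sqrt n)$ pairwise disjoint $\eps$-tubes $(A_i,U_i,B_i)$ with $\Omega(\sqrt n)\leq |U_i|\leq\sqrt n$, such that their remainder $F$ has at most $4m$ bridges and the oriented diameters of the $2$-edge-connected components of $F$ sum to at most $\eps n$. The implied constants do not depend on $G$.
\end{lemma}

\begin{proof}
Let $\sigma:=2/\eps$, take $\gamma$ from Lemma~\ref{lem:tube}, and let $\beta:=\gamma\eps/60$. Choose a longest sequence $T_1,\ldots,T_m$, possibly empty, of pairwise disjoint $\eps$-tubes such that
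\[
\frac{\beta n}{\sqrt n+i}\leq |U_i|\leq \sqrt n\qquad(1\leq i\leq m).
\]
Since $\sum|U_i|\leq n$, comparison with the harmonic series gives $m\leq e^{1/\beta}(\sqrt n+1)$. Hence also $|U_i|=\Omega(\sqrt n)$.

If $m=0$, then $F=G$ is $2$-edge-connected. Otherwise, consider a $2$-edge-connected component of $F$ that contains no contracted vertex. The edges of $G$ leaving it are bridges of $F$, so it has degree at least three in the bridge forest. Thus this forest has at most $2m$ nodes of degree less than three, and so at most $4m$ nodes. Call a vertex of $F$ \emph{marked} if it is a contracted vertex or an end of a bridge. There are at most $10m$ marked vertices.

Orient each $2$-edge-connected component $Q$ of $F$ as in Theorem~\ref{thm:flow}, and choose in it a root from which some vertex has directed distance $\diam(Q)$. Put
\[
s:=\Big\lfloor \frac{\eps n}{30(\sqrt n+m)}\Big\rfloor=\Omega(\sqrt n).
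\]
In each $Q$, divide the distance classes from the root into groups of $s$ consecutive classes, leaving over fewer than $s$. Suppose some group has at most $\sigma s$ vertices and no marked vertex. By Lemma~\ref{lem:tube}, it contains an $\eps$-tube $(A,U,B)$. This tube is disjoint from $T_1,\ldots,T_m$ and satisfies
\[
\frac{\beta n}{\sqrt n+m+1}\leq\gamma s\leq|U|\leq\sigma s\leq\sqrt n,
\]
contrary to the choice of the sequence. So every group has a marked vertex or more than $\sigma s$ vertices. The total number of distance classes is therefore at most
\[
(4m+1)s+10ms+n/\sigma\leq\eps n.\qedhere
\]
\end{proof}

\gain*

\begin{proof}
Put $p:=1/(3\kappa)$ and define $\rho$ by
\[
\frac1\rho=\frac{1-p}{\kappa}+\frac{p}{\kappa+1/200}.
\]
Then $\kappa<\rho<k$. Let $\eta:=\frac12(\frac1\kappa-\frac1\rho)$ and $\eps:=\eta/4$. It suffices to show that $\ordiam(G)\leq n/\rho+4\eps n$ when $n$ is large in terms of $k$ and $N$. Take the tubes and the remainder $F$ from Lemma~\ref{lem:decomposition}. Orient each $2$-edge-connected component of $F$ optimally, and orient each $G[A_i]$ and each $G[B_i]$ strongly.

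\medskip
\noindent\emph{Orienting the bridges.}
Start with the bridge forest of $F$. For each tube $(A,U,B)$ whose sets $A$ and $B$ lie in distinct nodes $a$ and $b$, add two parallel edges between $a$ and $b$, and orient them as a directed $2$-cycle. Each cut of the resulting multigraph either contains both edges of a tube or corresponds to a cut of $G$. So the multigraph is $2$-edge-connected. Let $\widehat D$ be the strong orientation given by Theorem~\ref{thm:NW}. The bridges of $F$ receive their directions from $\widehat D$.

An arc $a\to b$ of a tube is \emph{forced} if every directed path of $\widehat D$ from $a$ to $b$ uses it. A tube is \emph{critical} if it has a forced arc and its width is less than $k$.

\medskip
\noindent\textbf{Claim 1.} \emph{A critical tube $T=(A,U,B)$ has width $\kappa$ and only one forced arc. Moreover, $V(G)\setminus U$ can be split into a side containing $A$ and a side containing $B$ with exactly one edge $e$ between them.}

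\smallskip
By Theorem~\ref{thm:NW}, some cut with at most three edges separates the nodes $a$ and $b$ of $T$. It contains the two edges of $T$, and hence no edge of another tube. So it splits $V(G)\setminus U$ into two sides, containing $A$ and $B$, with at most one edge between them. Deleting that edge, if it exists, and $w(T)$ suitable vertices of $U$ disconnects $G$. As $w(T)<k$, Observation~\ref{obs:mixed} shows that the edge $e$ exists and that $w(T)=\kappa$.

Say $e$ is directed from the side of $a$ to the side of $b$. The only arc entering the side of $a$ ends at $a$, so a directed path from $a$ to the tail of $e$ stays on that side. Similarly, a directed path from the head of $e$ to $b$ stays on the side of $b$. Hence the arc $a\to b$ of $T$ is not forced. This proves Claim~1.

\medskip
\noindent\textbf{Claim 2.} \emph{A critical tube $(A,U,B)$ has a passage with at most $|U|/(\kappa+1/200)$ internal vertices.}

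\smallskip
Let a shortest passage have $d$ internal vertices, and suppose $|U|<(\kappa+1/200)d$. Then $d=\Omega(\sqrt n)$. Let $U^i$ be the set of vertices at distance $i$ from $A$ in $G[A\cup U]$. For $2\leq i\leq d-1$, all neighbours of $U^i$ lie in $U^{i-1}\cup U^i\cup U^{i+1}$. Since $n$ is large, some $N$ consecutive sets among $U^2,\ldots,U^{d-1}$ have at most $(\kappa+1/100)N$ vertices in total. They are the layers of a tight strip for the edge $e$ of Claim~1: the first part consists of the side containing $A$ and the earlier sets $U^i$, and the last part consists of all remaining vertices. This contradiction proves Claim~2.

\medskip
\noindent\emph{Orienting the tubes.}
For a tube $T=(A,U,B)$, let $G_T$ be the multigraph formed by the edges incident with $U$, with $A$ and $B$ each contracted to a vertex. A cut of $G_T$ that separates these two vertices has at least $w(T)\geq2$ edges, and every other cut is a cut of $G$. So $G_T$ is $2$-edge-connected. We orient the graphs $G_T$ strongly, at random and independently of each other.

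In the \emph{standard} method, take two internally disjoint passages with at most $2|U|/w(T)$ internal vertices in total. Orient their union as a directed cycle of $G_T$, with the direction chosen by a fair coin, and extend by Theorem~\ref{thm:BT}. If $T$ is not critical, we use the standard method. If $T$ is critical, we use it with probability $1-p$. With probability $p$ we instead direct the passage of Claim~2 in the direction of the forced arc, and extend by Theorem~\ref{thm:BT}.

The \emph{cost} of an arc of $T$ in $\widehat D$ is the least number of internal vertices of a directed passage in the same direction. It is a random variable with values in $[0,|U|]$. Its mean is at most $|U|/\nu$, where the \emph{rate} $\nu$ of the arc is defined as follows.
\begin{itemize}
\item If $T$ is not critical, both arcs have rate $w(T)$.
\item If $T$ is critical, the forced arc has rate $\rho$ and the other arc has rate $k/2$.
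\end{itemize}
The last value is valid because $\frac{1-p}{\kappa}+p\leq\frac{4}{3\kappa}\leq\frac2k$. Every rate is at least $k/2$, and every forced arc has rate at least $\rho$. Give each tube arc the length $|U|/\nu$, and give each bridge the length $0$.

\medskip
\noindent\textbf{Claim 3.} \emph{With these lengths, all distances in $\widehat D$ are at most $n/\rho$.}

\smallskip
Fix nodes $u$ and $v$, and let $f(z)$ be the distance from $u$ to $z$. For real $0\leq t<f(v)$, let $S_t:=\{z:f(z)\leq t\}$. Some arc leaves $S_t$, and no arc of length $0$ does. If exactly one arc leaves $S_t$, it is forced. If two or more do, their rates sum to at least $k$. In both cases the rates of the arcs leaving $S_t$ sum to at least $\rho$.

Now consider a tube with nodes $a$ and $b$, where $f(a)\leq f(b)$. Only its arc $a\to b$ can leave $S_t$, and it does so only for $t$ in the interval $[f(a),f(b))$, whose length is at most $|U|/\nu$. Integrating over $t$ gives $\rho f(v)\leq\sum_i|U_i|\leq n$. This proves Claim~3.

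\medskip
Fix a shortest path in $\widehat D$ for each ordered pair of nodes. It uses each tube at most once, and $\sum|U_i|^2\leq n^{3/2}$. By Hoeffding's inequality, the total cost of its tube arcs exceeds $n/\rho+\eps n$ with probability at most $\exp(-2\eps^2\sqrt n)$. As there are at most $n^2$ pairs, we can choose the orientations of the tubes so that this happens for none of them.

Let $u,v\in V(G)$. If $u$ lies in some $U_i$, it reaches $A_i\cup B_i$ in at most $\sqrt n$ steps, and the symmetric statement holds for $v$. So suppose that neither lies in any $U_i$, and follow the fixed path between their nodes. Its tube arcs and bridges give directed paths of $G$ of total length at most $n/\rho+\eps n+5m$. Each $2$-edge-connected component of $F$ is visited at most once, so shortest paths inside these components add at most $\eps n$. Each contracted vertex is then visited at most once, and passing through the sets $A_i$ and $B_i$ adds at most $\sum(|A_i|+|B_i|)\leq\eps n$. Altogether,
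\[
\ordiam(G)\leq \frac n\rho+3\eps n+O(\sqrt n)\leq\frac n\rho+4\eps n .\qedhere
\]
\end{proof}

\shortcycles*

\begin{proof}
Run the preceding proof with an arbitrary $0<\eps<1/g$. If there were a critical tube, every cycle through the edge $e$ of Claim~1 would contain a passage, and so would have more than $g$ vertices. Hence no tube is critical. Claim~2, the only step that uses the hypothesis on strips, is therefore not needed, and every forced arc has rate at least $k$. So the proof gives $\ordiam(G)\leq n/k+4\eps n$ for large $n$.
\end{proof}

\section{Removing tight strips}\label{sec:reduction}

Let $c:=6\kappa$ and let $e=xy$ be an edge of $G$. An \emph{$e$-gate} is a $2$-edge-connected set $K\subseteq V(G)\setminus\{x,y\}$ with $|K|\leq c$ such that
\begin{itemize}
\item $K$ contains a set of $\kappa$ vertices that separates $x$ from $y$ in $G-e$, and
\item $G-e-K$ has exactly two components, with vertex sets $L(K)\ni x$ and $R(K)\ni y$.
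\end{itemize}
A layer of a strip is \emph{exact} if it has exactly $\kappa$ vertices.

\begin{lemma}\label{lem:gate}
In a strip for $e=xy$, the following hold.
\begin{itemize}
\item[(i)] The parts before an exact layer form a connected set, and so do the parts after it.
\item[(ii)] Three consecutive exact layers form a connected set.
\item[(iii)] Six consecutive exact layers contain an $e$-gate $K$ such that the parts before them lie in $L(K)$ and the parts after them lie in $R(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Deleting an exact layer leaves a connected graph in which $e$ is the only edge between the two sets in (i). This proves (i).

Take $\kappa$ internally disjoint paths from $x$ to $y$ in $G-e$. Each of them meets each exact layer exactly once. So they cover any run of consecutive exact layers, and pass through these layers in order. Suppose that a component of the graph induced by three consecutive exact layers meets $j$ of the paths. Its $2j$ vertices in the two outer layers separate its middle vertices from $x$, so $j\geq k/2$. As $\kappa<k$, there is only one component, which proves (ii).

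For (iii), let $Y$ be the third of the six layers. By (ii), any two vertices of $Y$ are joined by a path in the first three layers, and also by a path whose internal vertices lie in the last three layers. So $Y$ lies in one $2$-edge-connected component $K$ of the graph induced by the six layers. The set $K$ meets each of our $\kappa$ paths in a subpath. Hence every other vertex of the six layers is joined along its path, avoiding $K$, to $x$ or to $y$. Together with (i), this proves (iii).
\end{proof}

Let $K$ and $K'$ be disjoint $e$-gates. The connected set $K'$ lies in $L(K)$ or in $R(K)$, and we write $K<K'$ in the second case. Then $L(K)\cup K$ is connected and avoids $K'$, so it lies in $L(K')$, and consequently $K'\cup R(K')\subseteq R(K)$. If instead $K'\subseteq L(K)$, then $K'<K$ by symmetry. Thus $<$ is a linear order on any family of pairwise disjoint $e$-gates. For $K<K'$, put $(K,K'):=R(K)\cap L(K')$. The sets $L(K)$, $K$, $(K,K')$, $K'$, $R(K')$ partition $V(G)$, and all neighbours of $(K,K')$ outside it lie in $K\cup K'$.

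Fix positive integers $h$ and $M$. A \emph{corridor} for $e$ is a sequence $K_0<K_1<\cdots<K_r$ of $e$-gates, with $r\geq1$, such that
\begin{itemize}
\item $|(K_{j-1},K_j)|\leq M$ for $1\leq j\leq r$,
\item there is no edge between the \emph{end gates} $K_0$ and $K_r$, and
\item the \emph{interior} $U:=(K_0,K_r)$ has at least $\kappa h$ vertices.
\end{itemize}
Its \emph{span} is $W:=K_0\cup U\cup K_r$. We next orient a corridor. It is essential that the error term $2c$ in (ii) depends neither on $M$ nor on $r$.

\begin{lemma}\label{lem:corridor}
There is a constant $C'=C'(k,M)$ such that, for every corridor, $G[W]$ has an orientation $D$ with the following properties.
\begin{itemize}
\item[(i)] $D[K_0]$ and $D[K_r]$ are strong.
\item[(ii)] For some real $\xi$ with $|\xi|\leq C'$, there is a directed path from $K_0$ to $K_r$ of length at most $|U|/\kappa+2c+\xi$, and one from $K_r$ to $K_0$ of length at most $|U|/\kappa+2c-\xi$.
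\item[(iii)] $\diam(D)\leq|U|/\kappa+C'$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof, $O(1)$ denotes a bound depending only on $k$ and $M$. Let $Y_j\subseteq K_j$ be a set of $\kappa$ vertices separating $x$ from $y$ in $G-e$, and take $\kappa$ internally disjoint paths from $x$ to $y$ in $G-e$. Each path meets $Y_j$ exactly once. It avoids $R(K_j)$ before that moment and avoids $L(K_j)$ afterwards. So it meets $Y_0,\ldots,Y_r$ in this order, its segment from $Y_{j-1}$ to $Y_j$ has at most $M+2c$ vertices, and its visits to $K_j$ lie between $Y_{j-1}$ and $Y_{j+1}$ for $0<j<r$.

The segments of these paths from $Y_0$ to $Y_r$ are disjoint and lie in $W$. Let $P$ and $Q$ be the two shortest segments, and let $p_j$ and $q_j$ be their lengths from $Y_0$ to $Y_j$. Then
\[
\frac{p_r+q_r}2\leq\frac{|W|}\kappa\leq\frac{|U|}\kappa+c .
\]
The difference $p_j-q_j$ moves from $0$ to $p_r-q_r$ in steps of size at most $M+2c$. So we can choose $i$ such that $\xi:=p_i-q_i-(p_r-q_r)/2$ satisfies $|\xi|\leq M+2c$.

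Orient the \emph{main} gates $K_0$, $K_i$, $K_r$ strongly. If $i>0$, choose a $K_0$--$K_i$ subpath of each of $P$ and $Q$, within its segment from $Y_0$ to $Y_i$. Direct the one in $P$ forward, that is, towards $K_i$, and the one in $Q$ backward. If $i<r$, choose $K_i$--$K_r$ subpaths within the remaining segments. This time direct the one in $Q$ forward and the one in $P$ backward. Joining these paths inside $K_i$ gives a \emph{forward route} from $K_0$ to $K_r$ and a \emph{backward route} from $K_r$ to $K_0$, of lengths at most
\[
p_i+(q_r-q_i)+c=\frac{p_r+q_r}2+\xi+c\quad\text{and}\quad q_i+(p_r-p_i)+c=\frac{p_r+q_r}2-\xi+c .
\]
This gives (i) and (ii).

For each even $j\notin\{0,i,r\}$, both routes meet $K_j$, at different vertices. Choose a \emph{link} in $K_j$, that is, a path joining the two routes with no internal vertex on them. Direct it from the forward route to the backward route if $j\equiv0\pmod 4$, and the other way if $j\equiv2\pmod4$. Since only even indices are used, the links occur along both routes in the order of their indices. Call the digraph formed by the main gates, the routes and the links the \emph{core}. The links alternate in direction, a main gate can serve as a link in either direction, and consecutive ones are $O(1)$ apart on the routes. Hence every arc of the core lies on a closed directed walk of length $O(1)$ in the core.

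For each $j$ that is even or in $\{0,i,r\}$, choose vertices $f_j,b_j\in K_j$ on the forward and backward route, respectively, taking the ends of the link if there is one. The directed distances between $f_j$ and $b_j$ are $O(1)$, and every core vertex is within directed distance $O(1)$ to and from some $f_j$. We can travel from $f_j$ to $f_{j'}$ along the forward route if $j\leq j'$, and from $b_j$ to $b_{j'}$ along the backward route otherwise. So the core has diameter at most $|U|/\kappa+O(1)$.

Finally, $G[W]$ is $2$-edge-connected. Indeed, each of its cuts splits an end gate, or is crossed by both $P$ and $Q$, or has one side in $U$ and is a cut of $G$. Every vertex of $W$ is within distance $M+c$ of the core. Contract the core to a vertex and orient the remaining edges by Theorem~\ref{thm:CT}. Then every vertex is within directed distance $O(1)$ to and from the core, which gives (iii).
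\end{proof}

\reduction*

\begin{proof}
Put $h:=\max\{20\kappa,\lceil48/\alpha\rceil\}$, $N:=10h$ and $M:=kN$. Consider families of corridors, possibly for different edges, whose spans are pairwise disjoint. Choose such a family $\mathcal C$ so that the spans cover as many vertices as possible and, subject to this, $|\mathcal C|$ is as small as possible.

We obtain $G_0$ by replacing the interior $U$ of each corridor in $\mathcal C$ by a \emph{sleeve}. A sleeve consists of $h$ new sets $Z_1,\ldots,Z_h$ of $\kappa$ vertices each, and we join consecutive sets in the sequence $K_0,Z_1,\ldots,Z_h,K_r$ completely. The sleeve and its two end gates form a \emph{block}. The vertices of $V(G)\cap V(G_0)$ are called \emph{common}. We have
\begin{equation}\label{eq:count}
\frac{n-n_0}{\kappa}=\sum_{\mathcal C}\Big(\frac{|U|}\kappa-h\Big),\qquad |\mathcal C|\leq\frac{n_0}{\kappa h},
\end{equation}
and every term of the sum is nonnegative.

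\medskip
\noindent\textbf{Claim 1.} \emph{$G_0$ is $k$-connected.}

\smallskip
Let $X\subseteq V(G_0)$ with $|X|\leq\kappa$. If $X$ is not one of the sets $Z_i$ of a sleeve, then every block minus $X$ is connected and contains a common vertex. The graph $G-(X\cap V(G))$ is connected, and its paths through interiors can be rerouted through the blocks. So $G_0-X$ is connected.

Suppose that $X=Z_i$ for a corridor with edge $e'$ and interior $U$. The graph $G-U$ consists of the connected sets $L(K_0)\cup K_0$ and $K_r\cup R(K_r)$, joined by the single edge $e'$. So it is connected, and we can reroute through the other blocks as before. What is left of the sleeve is attached to $K_0$ or $K_r$. This proves Claim~1.

\medskip
\noindent\textbf{Claim 2.} \emph{$G_0$ has no tight strip of length $N$.}

\smallskip
Suppose that $(X_0,\ldots,X_{N+1})$ is a tight strip of $G_0$ for an edge $e=xy$. Its layers have at most $\kappa N+h/10\leq M$ vertices in total, and at most $h/10$ of them are not exact. Every edge of a block lies in a cycle of length at most $c$, while every cycle through $e$ has more than $N$ vertices. So $e$ is not an edge of a block. It is therefore an edge of $G$ with common ends that does not lie inside a span. Since end gates, spans and blocks are connected, rerouting gives the following.
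\begin{itemize}
\item[$(\dagger)$] Let $S$ be a set of common vertices such that each end gate is contained in $S$ or disjoint from $S$. Two common vertices outside $S$ are joined by a path in $G-e-S$ if and only if they are joined by a path in $G_0-e-S$.
\end{itemize}

Call a corridor of $\mathcal C$ \emph{inner} if its block lies in $X_1\cup\cdots\cup X_N$. We first show that the sleeve of an inner corridor contains an exact layer. At most $3h/10+2$ layers do not belong to a run of three consecutive exact layers, and they contain at most $4\kappa h/10+2\kappa$ vertices. This is less than $\kappa(h-6\kappa)$, the number of vertices in $Z_{3\kappa+1}\cup\cdots\cup Z_{h-3\kappa}$. So one of these vertices belongs to three consecutive exact layers. By Lemma~\ref{lem:gate}(ii), those layers form a connected set of $3\kappa$ vertices, which must lie inside the sleeve.

Next we show that every inner corridor is a corridor for $e$. Let it be a corridor for $e'$, with interior $U$. Its sleeve separates $x$ from $y$ in $G_0-e$, so $e$ is a bridge of $G-U$. If $e\neq e'$, then $e$ is a bridge of the graph induced by $L(K_0)\cup K_0$ or by $K_r\cup R(K_r)$, say the first. The set $K_0$ lies on one side of this bridge. The other side is joined to the rest of $G$ by at most the two edges $e$ and $e'$, contrary to $k\geq3$. Hence $e'=e$.

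Suppose there are at least two inner corridors. List the gates of each in the direction from $x$ to $y$. All these gates are linearly ordered, and each corridor occupies an interval of the order because the spans are disjoint. Choose two consecutive inner corridors. Let $K$ be the last gate of the first and $K'$ the first gate of the second, and let $X_i$ and $X_{i'}$ be exact layers in their respective sleeves.

We claim that every common vertex of $(K,K')$ lies after $X_i$ and before $X_{i'}$. The gate $K$ is joined to $y$ in $G_0-e$ by a path avoiding the first sleeve, so $K$ lies after $X_i$. By Lemma~\ref{lem:gate}(i) and $(\dagger)$, every common vertex before $X_i$ then lies in $L(K)$. Symmetrically, every common vertex after $X_{i'}$ lies in $R(K')$, and the claim follows.

If another span met $(K,K')$, it would be contained in $(K,K')$. Its block, being connected and disjoint from $X_i\cup X_{i'}$, would lie between these two layers. It would thus belong to an inner corridor between the two chosen ones, which is impossible. So $(K,K')$ meets no span and lies in $X_1\cup\cdots\cup X_N$, and hence $|(K,K')|\leq M$. Concatenating the two corridors now gives a family that covers at least as many vertices with fewer corridors, a contradiction.

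Thus there is at most one inner corridor. A block has diameter at most $h+1$. So it meets at most $h+2$ consecutive layers, and it is inner if it meets one of the $8h-2$ layers $X_{h+2},\ldots,X_{N-h-1}$. It follows that some $3h$ consecutive layers meet no block. Since $\lfloor h/6\rfloor>h/10$, there are six consecutive exact layers among the first $h$ of them, and also among the last $h$. Lemma~\ref{lem:gate}(iii) gives nonadjacent $e$-gates $K<K'$ of $G_0$ such that $K\cup(K,K')\cup K'$ lies in the $3h$ layers and $(K,K')$ contains the middle $h$ layers. Hence $\kappa h\leq|(K,K')|\leq M$. By $(\dagger)$, the sets $K$ and $K'$ are $e$-gates of $G$, with the same set $(K,K')$. They form a corridor that can be added to $\mathcal C$. This contradiction proves Claim~2.

\medskip
It remains to lift an optimal orientation $D_0$ of $G_0$ to $G$. Edges that do not lie inside a span keep their directions from $D_0$. For each corridor, we use the orientation of Lemma~\ref{lem:corridor} or its reverse, chosen by independent fair coins. Reversal replaces $\xi$ by $-\xi$.

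Let $u,v\in V(G)$. If they lie in the same span, their distance is at most $|U|/\kappa+C'$, which by~\eqref{eq:count} is at most $(n-n_0)/\kappa+h+C'$. Suppose they do not. Let $u_0:=u$ if $u$ lies in no span, and otherwise let $u_0$ be a vertex in an end gate of its span. Define $v_0$ similarly.

For each such pair $(u_0,v_0)$, we fix the following path before the coins are tossed. Take a shortest directed path from $u_0$ to $v_0$ in $D_0$. If $u_0$ lies in a block, delete everything before the last vertex of the path in that block. If $v_0$ lies in a block, then delete everything after the first remaining vertex in that block. Finally, contract every end gate to a vertex and shorten the resulting walk to a path. This path has length at most $\diam(D_0)$ and visits each end gate at most once. It enters a sleeve only to cross it from one end gate to the other, which takes more than $h$ arcs, and it does not enter the sleeves of the blocks of $u_0$ and $v_0$.

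We turn it into a directed walk from $u$ to $v$ in $G$. By Lemma~\ref{lem:corridor}(iii), a corridor whose span contains $u$ or $v$ adds at most $(|U|/\kappa-h)+h+C'$ to the length. For any other corridor, we pass through each visited end gate in at most $c$ steps, and we replace a crossing of the sleeve by the path from Lemma~\ref{lem:corridor}(ii). This adds at most $(|U|/\kappa-h)+4c$, plus a term $\pm\xi$ if the sleeve is crossed.

The terms $\pm\xi$ are independent, have mean zero, and are bounded by $C'$ in absolute value. There are at most $n_0$ of them. By Hoeffding's inequality, their sum exceeds $2C'\sqrt{n_0\ln n_0}$ with probability at most $n_0^{-2}$. There are fewer than $n_0^2$ pairs $(u_0,v_0)$, so for some outcome of the coins this happens for none of them. By~\eqref{eq:count},
\[
\ordiam(G)\leq\ordiam(G_0)+\frac{n-n_0}{\kappa}+\frac{4c\,n_0}{\kappa h}+2C'\sqrt{n_0\ln n_0}+2(h+C').
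\]
The third term equals $24n_0/h\leq\alpha n_0/2$. The last two terms sum to at most $\alpha n_0/2+C$ for a constant $C$ depending only on $k$ and $\alpha$. The theorem follows.
\end{proof}

\begin{remark}\label{rem:planar}
For $k\in\{3,4\}$, Theorem~\ref{thm:main} is sharp among planar graphs. For $k=3$, the graph in the proof of the lower bound is an outerplanar graph plus one edge, so it is planar.

For $k=4$, take three paths $xa_1\cdots a_ty$, $xb_0\cdots b_ty$ and $xc_1\cdots c_ty$, and join $a_i$ and $c_i$ to $b_{i-1}$ and $b_i$ for $1\leq i\leq t$. This is a near triangulation $H$ on $n=3t+3$ vertices whose outer cycle has no chord and which has no separating triangle. Its separating sets of size at most three are therefore the paths $a_ib_jc_l$. Each of them leaves two components, one containing $x$ and the other $y$. So $H+xy$ is a $4$-connected planar graph, and $\ordiam(H+xy)\geq d_H(x,y)=n/3$.
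\end{remark}

\end{document}
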